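\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\operatorname{int}}

\begin{document}
\title{Almost hyperbolic three-manifolds with concave boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hass showed that the three-ball carries a negatively curved metric with concave boundary, although no such metric has constant curvature. We show that the curvature can nevertheless be pinched arbitrarily close to $-1$, on the ball and on every compact orientable three-manifold with non-empty boundary. If the boundary consists of spheres, its principal curvatures can also be made arbitrarily close to those of a horosphere. The proofs use circle packings to produce hyperbolic link complements whose meridians are very long at one place.
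\end{abstract}

\maketitle

\section{Introduction}

The consequences of negative curvature for a compact manifold with boundary depend strongly on how the boundary bends, see \cite{ABB}. If the boundary is convex, then the Cartan--Hadamard theorem applies and the manifold is aspherical. Without a boundary condition there is no restriction on the topology, and in dimension three there is not even one on the conformal class \cite{Yu}. For concave boundary, the Gau\ss--Bonnet theorem excludes the disc. In contrast, Hass \cite{H} proved in 1994 that every compact three-manifold with non-empty boundary, and in particular the ball, has a metric of negative sectional curvature with concave boundary.

On the ball such a metric cannot be hyperbolic. Indeed, a hyperbolic ball is isometrically immersed in $\HH^3$ by its developing map, and the boundary is strictly convex at a point whose image is farthest from a given origin. This leaves the following pinching problem.

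\smallskip
\emph{Is there $\eps>0$ such that no metric on the three-ball with sectional curvature in $[-1-\eps,-1+\eps]$ has concave boundary?}
\smallskip

\noindent We show that there is no such gap, neither for the ball nor for any other compact orientable three-manifold with boundary, see Theorem~\ref{t:main}. For the ball the answer remains negative if one requires in addition that the boundary is almost horospherical, see Theorem~\ref{t:horo}.

To our knowledge, concavity and pinching have so far only been achieved separately. The theorem of \cite{H} gives concavity and makes no assertion on pinching. Kloeckner and Kuperberg \cite{KK} obtained balls of large volume and small boundary area with curvature arbitrarily close to $-1$, but their result makes no assertion on concavity. Both constructions attach $2$-handles to a hyperbolic manifold, and so does ours.

A handle which is both concave and almost hyperbolic can be attached along a long closed horocycle, by the interpolation from the $2\pi$-theorem of Gromov and Thurston \cite{BH}. However, the same theorem shows that the meridian of a hyperbolic knot in $S^3$ has length at most $2\pi$ on the boundary of every embedded cusp. Our main observation is that a handle needs a long meridian at only one place along the knot, and that there is no bound on this local length. We call such a place a window. To construct windows we double a right-angled ideal polyhedron which comes from a fine circle packing. Polyhedra of this kind were used by Agol and D.~Thurston \cite{AT} to describe fully augmented links. Fine packings were used by Fuchs, Purcell and Stewart \cite{FPS} to prescribe geometric limits of knot complements, following the existence result of \cite{PS}.

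The remainder of this section fixes notation and states the results. In Section~\ref{s:doubling} we construct a single window, and in Section~\ref{s:pasting} we paste windows into an arbitrary manifold. Section~\ref{s:models} contains the curvature computations. The theorems are proven in Section~\ref{s:proofs}.

\subsection{Set up and definitions}
All manifolds and metrics are smooth, and $K$ denotes the sectional curvature. Let $\nu$ be the outward unit normal of a Riemannian manifold with boundary. The \emph{principal curvatures} of the boundary are the eigenvalues of the form $(v,w)\mapsto\langle\nabla_vw,\nu\rangle$. The boundary is \emph{strictly concave} if they are positive. For example, they equal $1$ for the complement of an open horoball in $\HH^3$.

The \emph{model cusp} is
\[
\Cc=(\R/2\pi\Z)\times\R\times(0,\infty),\qquad g_0=\frac{dx^2+dy^2+dz^2}{z^2}.
\]
The circles on which $y$ and $z$ are constant are its \emph{meridians}. They have length $2\pi/z$.

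A \emph{hyperbolic piece} is a connected, orientable, complete hyperbolic three-manifold $X$ of finite volume whose boundary is totally geodesic or empty. Its universal cover $\widetilde X$ is a convex subset of $\HH^3$ bounded by disjoint planes, the \emph{boundary planes}. A hyperbolic piece is the union of a compact set and finitely many cusps. Each cusp is either \emph{toral} or \emph{annular}, and an annular cusp is isometric to a set $\{b_-\le y\le b_+,\ z\ge h\}\subseteq\Cc$. We always use these coordinates on annular cusps.

For $a>0$, $0<\delta<1$ and $b_-<-a<a<b_+$, we consider the set
\begin{equation}\label{e:E}
E=\{b_-\le y\le b_+,\ z\ge 7\}\cup\{|y|\le a,\ z\ge\delta\}\subseteq\Cc .
\end{equation}
We call $E$ a \emph{cusp region with an $(a,\delta)$-window}, the window being the second set in the union. We also allow that the sides $y=b_-$ and $y=b_+$ are identified by a translation, in which case the cusp is toral.

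A link is \emph{trivial} if its components bound disjoint embedded discs.

\subsection{Main results}
The first theorem solves the pinching problem.

\begin{thm}\label{t:main}
Let $M$ be a compact connected orientable three-manifold with non-empty boundary and let $\eps>0$. Then $M$ has a Riemannian metric with strictly concave boundary and
\[
-1-\eps\le K\le-1+\eps .
\]
\end{thm}

For spherical boundary components we control the second fundamental form as well.

\begin{thm}\label{t:horo}
Assume in addition that every component of $\partial M$ is a sphere. Then the metric in Theorem~\ref{t:main} can be chosen such that all principal curvatures of $\partial M$ lie in $[1-\eps,1+\eps]$.
\end{thm}

Removing a ball from a closed manifold and extending the resulting metric arbitrarily over this ball, we obtain the following consequence.

\begin{cor}
For every $\eps>0$, every closed connected orientable three-manifold has a metric such that $|K+1|\le\eps$ outside of a single embedded ball with strictly convex boundary.
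\end{cor}

\begin{rem}
(a) One cannot take $\eps=0$ if $\pi_1(M)$ is finite. This follows by applying the developing map argument above to the universal cover.

(b) The theorem of Hass also covers non-orientable manifolds, which we do not treat. Our proof uses hyperbolization and gives no information in higher dimensions.
\end{rem}

\section{A doubling lemma}\label{s:doubling}

In this section we construct a hyperbolic piece with a window. By the Koebe--Andreev--Thurston theorem \cite[Chapter~13]{T}, every simplicial triangulation of $S^2$ is the contact graph of a packing of round discs in $\R^2\cup\{\infty\}$. Each face determines a \emph{dual circle}, which passes through the three points of tangency. The proof of the first lemma is a length--area argument as in \cite{RS}.

\begin{lemma}\label{l:packing}
Let $a,\delta>0$. There are $\ell>2a+\pi$ and a packing whose contact graph is a triangulation of $S^2$ such that
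\begin{itemize}
\item[(a)] two of the discs are the half-planes $A=\{x\le0\}$ and $B=\{x\ge\pi\}$,
\item[(b)] two discs $C$, $D$ have radius $\pi/2$ and centres $(\pi/2,\mp\ell/2)$,
\item[(c)] the lines $y=\pm\ell/2$ are dual circles,
\item[(d)] all other discs and dual circles have radius less than $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N\ge1$ be an integer and let $m\ge8$ be a multiple of $4$. Take the square grid on $\{1,\dots,m\}\times\{1,\dots,Nm\}$ and add one diagonal to each square. Add vertices $A$, $B$ adjacent to the first and the last column, respectively, and vertices $C$, $D$ adjacent to the first and the last row. Finally, add the edges $AC$, $AD$, $BC$, $BD$ and $AB$. This is a triangulation of $S^2$.

We normalize its packing such that (a) holds. The discs $C$ and $D$ touch $A$ and $B$ but not each other. So we may assume (b) with some $\ell>\pi$, and the faces $ABC$ and $ABD$ give (c). The union of the grid discs is connected and touches $C$ and $D$. Hence it lies in $[0,\pi]\times[-\ell/2,\ell/2]$, and the radii $r_v$ of the grid discs satisfy
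\begin{equation}\label{e:area}
\sum_v r_v^2\le\ell .
\end{equation}

\emph{Bounds on $\ell$.} The diameters in a row sum to at least $\pi$, and those in a column sum to at least $\ell-\pi$. By the Cauchy--Schwarz inequality and \eqref{e:area},
\[
\frac{N\pi^2}{4}\le\ell\qquad\text{and}\qquad\frac{(\ell-\pi)^2}{4N}\le\ell .
\]
We fix $N$ such that $N\pi^2/4>2a+\pi$. Then $\ell>2a+\pi$, and $\ell$ stays bounded as $m\to\infty$.

\smallskip
\emph{The grid discs are small.} Fix a grid vertex $v$. For $1\le j\le m/4$, let $S_j$ be the set of grid vertices at distance $j$ from $v$ in the maximum norm, and let $L_j$ be the sum of the diameters of their discs. As $|S_j|\le8j$, we have $L_j^2\le32j\sum_{w\in S_j}r_w^2$. Thus $\sum_jL_j^2/j\le32\ell$, and there is $j$ with
\[
L_j\le\eta:=\big(32\ell/\log(m/4)\big)^{1/2}.
\]

The square of radius $j$ about $v$ does not leave the grid on two opposite sides. Hence $S_j$, together with at most one of $A,B$ and at most one of $C,D$, forms a cycle which separates $v$ from $A$ or from $B$. We join consecutive points of tangency along this cycle by chords. This gives a simple closed polygon $\gamma$ which separates the disc of $v$ from a half-plane. Therefore, $2r_v\le\operatorname{diam}\gamma$.

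The vertices of $\gamma$ which lie on grid discs are within distance $\eta$ of each other. There is a further vertex only if the cycle contains two non-grid vertices, say $A$ and $C$, and it is their point of tangency $t$. In this case the other vertex $p$ of $\gamma$ on $\partial C$ has distance at most $\eta$ from $A$. Since $C$ has radius $\pi/2$, this gives $|p-t|^2\le\pi\eta$. In all cases $2r_v\le\eta+\sqrt{\pi\eta}$, which tends to $0$ as $m\to\infty$.

\smallskip
\emph{The dual circles are small.} For mutually tangent discs with radii $r_1,r_2<\infty$ and $r_3\le\infty$, the dual circle has radius
\[
\Big(\frac{r_1r_2}{1+(r_1+r_2)/r_3}\Big)^{1/2}\le\sqrt{r_1r_2}.
\]
A face other than $ABC$ and $ABD$ contains a grid vertex and at most one of $A,B$. So we can take $r_1$ to be the radius of a grid disc and $r_2\le\pi/2$. Hence (d) holds for large $m$.
\end{proof}

\begin{lemma}[Doubling Lemma]\label{l:doubling}
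Let $a>0$ and $0<\delta<1$. There are a handlebody $V\subseteq S^3$ of genus at least two, a properly embedded arc $\alpha$ in $W=S^3\setminus\inn V$, and a union $U\subseteq\partial V\setminus\partial\alpha$ of circles bounding disjoint discs in $V$ such that
\begin{itemize}
\item[(a)] $W\setminus(\alpha\cup U)$ is a hyperbolic piece with one annular cusp for each component of $\alpha\cup U$,
\item[(b)] its boundary components are thrice-punctured spheres,
\item[(c)] the cusp of $\alpha$ extends to an isometrically embedded cusp region with an $(a,\delta)$-window, and the window is disjoint from the boundary.
\end{itemize}
\end{lemma}

\begin{proof}
Take the packing of Lemma~\ref{l:packing}. Remove from the upper half-space $\HH^3$ the open half-spaces over its discs, and over the discs which are bounded by the dual circles and contain the interstices. What remains is a right-angled ideal polyhedron $P$, see \cite[Chapter~13]{T} or \cite{AT}. We call the faces over the packing white and the other faces black. The black faces are ideal triangles, every edge lies in one face of each colour, and the ideal vertices are the points of tangency.

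We paste two copies of $P$ along their white faces. As all dihedral angles equal $\pi/2$, the result is a hyperbolic piece. The two copies of a black face form a thrice-punctured sphere, and each ideal vertex gives an annular cusp.

By Lemma~\ref{l:packing}, the polyhedron $P$ contains the sets
\[
[0,\pi]\times[-\ell/2,\ell/2]\times[7,\infty)\qquad\text{and}\qquad[0,\pi]\times[-a,a]\times[\delta,\infty),
\]
and they meet only vertical faces of $P$. The faces $x=0$ and $x=\pi$ are white. So the double of these two sets is the region \eqref{e:E} with $b_\pm=\pm\ell/2$.

It remains to identify the topology. Let $\Gamma\subseteq S^2\subseteq S^3$ be the graph dual to the triangulation. After truncation of its ideal vertices, $P$ is a ball, and the white faces form the complement of a regular neighbourhood of $\Gamma$ in its boundary sphere. Hence the double of $P$ is the exterior of $\Gamma$ in $S^3$ with one meridian circle of each edge removed from the boundary.

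Let $e$ be the open edge dual to $AB$. Since $AB$ is not a loop, $\Gamma\setminus e$ is connected. Let $V$ be a regular neighbourhood of $\Gamma\setminus e$. Its genus is the number of discs minus two. We put $\alpha=e\cap W$ and let $U$ consist of the meridians of the other edges. Then $W\setminus(\alpha\cup U)$ is diffeomorphic to the double of $P$.
\end{proof}

\section{Pasting windows into a manifold}\label{s:pasting}

\subsection{Cusps and collars}
We need two standard facts on hyperbolic pieces. We include the proofs, since it matters later that the constants do not depend on the piece.

\begin{lemma}\label{l:cusp}
Let $X$ be a hyperbolic piece.
\begin{itemize}
\item[(a)] In the lifted coordinates of an annular cusp, all boundary planes except for $y=b_-$ and $y=b_+$ are hemispheres of radius at most $\pi$.
\item[(b)] The regions $\{b_-\le y\le b_+,\ z\ge7\}$ of the annular cusps are embedded in $X$ and pairwise disjoint.
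\end{itemize}
\end{lemma}

\begin{proof}
Any other boundary plane is a hemisphere which is disjoint from its image under $x\mapsto x+2\pi$. This gives (a), and shows that the lifts of the regions in (b) lie in $\widetilde X$. Shimizu's lemma \cite[II.C.5]{Ma} implies the following. If two parabolic elements of a discrete group have different fixed points, then the open horoballs on whose boundaries they translate by length $1$ are disjoint. In our coordinates this horoball is $\{z>2\pi\}$, and (b) follows as $7>2\pi$.
\end{proof}

The next lemma is a version of the collar theorem of Basmajian \cite{B}.

\begin{lemma}\label{l:collar}
Let $X$ be a hyperbolic piece with $\partial X\neq\emptyset$. There is $c\in(0,\log2)$, depending only on $\chi(\partial X)$, with the following property. If a point of $\widetilde X$ has distance at most $c$ from two different boundary planes, then these are the planes $y=b_\pm$ of a lift of an annular cusp.
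\end{lemma}

\begin{proof}
Let $\Pi\ne\Pi'$ be boundary planes at distance $d$. First assume $d>0$. The orthogonal projection of $\Pi'$ to $\Pi$ is an open disc of radius $\log\coth(d/2)$. Different planes have disjoint projections, because a geodesic which leaves $\widetilde X$ meets no further boundary plane. A deck transformation which preserves $\Pi$ and $\Pi'$ fixes the centre of the disc and is therefore trivial. So the disc embeds into $\partial X$, which has area $2\pi|\chi(\partial X)|$ by the Gau\ss--Bonnet theorem. This gives $d\ge d_0$ with $d_0>0$ depending only on $\chi(\partial X)$. We choose $c<\min\{d_0/2,\log 2\}$.

Two planes as in the statement then have distance $0$, so they share an ideal point $\xi$. A ray in $\Pi$ towards $\xi$ is asymptotic to $\Pi'$. Since compact subsets of $\partial X$ have embedded collars, the image of this ray leaves every compact subset of $\partial X$. Hence $\xi$ is the fixed point of an annular cusp, and the claim follows from Lemma~\ref{l:cusp}~(a).
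\end{proof}

\subsection{The pasting procedure}
We use two results from three-dimensional topology.

\begin{itemize}
\item[(M)] (Myers \cite[Theorem~1.1]{My}.) Let $Y$ be a compact connected orientable three-manifold. Let $J$ be a non-empty union of disjoint properly embedded arcs which meets every sphere in $\partial Y$ in at least four points. Then $J$ is homotopic, relative to $\partial J$, to such a union whose exterior is a Haken manifold which is boundary-irreducible, atoroidal and anannular.
\item[(T)] (Thurston, see \cite{Mo} and \cite[Theorem~2.2]{Yo}.) If $(Q,Q_0)$ is an acylindrical Haken pared manifold such that $\partial Q\setminus Q_0$ is incompressible, then $Q\setminus Q_0$ has the structure of a hyperbolic piece whose cusps correspond to the components of $Q_0$.
\end{itemize}

We consider two situations, which correspond to the two theorems. In both, $Y$ is a compact connected orientable three-manifold.
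\begin{itemize}
\item[(A)] $\partial Y\neq\emptyset$. We mark four points on each component of $\partial Y$ and divide the marked points into pairs. Let $k$ be the number of pairs.
\item[(B)] $\partial Y=\emptyset$, and an integer $k\ge1$ is given.
\end{itemize}

\begin{prop}\label{p:pasting}
Let $a>0$ and $0<\delta<1$. There are a properly embedded one-manifold $J\subseteq Y$ and a link $U\subseteq\inn Y\setminus J$ such that
\begin{itemize}
\item[(a)] $J$ consists of $k$ arcs joining the marked pairs in case \textup{(A)}, and of $k$ circles in case \textup{(B)},
\item[(b)] $U$ is a trivial link in $Y$,
\item[(c)] $X=Y\setminus(J\cup U)$ is a hyperbolic piece with one cusp for each component of $J\cup U$,
\item[(d)] the cusps of $J$ extend to disjoint embedded cusp regions $E_1,\dots,E_k$ with $(a,\delta)$-windows in $\inn X$, and their meridians are meridians of $J$.
\end{itemize}
\end{prop}

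\begin{proof}
The manifold $W$ of the Doubling Lemma, together with the discs bounded by its circles, lies in a ball in $S^3$. We embed $k$ disjoint copies of this ball into $\inn Y$ and obtain copies $W_i,\alpha_i,U_i$. Then $U=\bigcup_iU_i$ satisfies (b), and $Y'=Y\setminus\bigcup_i\inn W_i$ is connected.

We choose disjoint properly embedded arcs in $Y'$ as follows. In case (A), we join the two points of the $i$-th marked pair to the two ends of $\alpha_i$. In case (B), we join the two ends of $\alpha_i$ to each other. No $\partial W_i$ is a sphere, so (M) applies. Let $J'$ be the resulting union of arcs and $Q$ its exterior.

Let $Q_0\subseteq\partial Q$ consist of the annuli around the arcs of $J'$ and of annular neighbourhoods of the circles of $U$. Every component of $\partial Q\setminus Q_0$ has negative Euler characteristic. Hence $\partial Q$ contains no torus, and the annuli are essential and pairwise non-parallel in $\partial Q$. By the conclusion of (M), the pair $(Q,Q_0)$ satisfies the assumptions of (T). Thus $X'=Y'\setminus(J'\cup U)$ is a hyperbolic piece.

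The pieces $X'$ and $W_i\setminus(\alpha_i\cup U_i)$ meet along thrice-punctured spheres. Every diffeomorphism between complete hyperbolic thrice-punctured spheres of finite area is isotopic to an isometry. So, as in \cite{A}, the metrics can be pasted together. This gives (a) and (c) for $J=J'\cup\bigcup_i\alpha_i$.

The cusp of a component of $J$ is a concatenation of the cusp of some $\alpha_i$ and of one or two annular cusps of $X'$. Their coordinates $z$ agree along the common sides, since $z$ is determined by the length of the meridian. Now (d) follows from Lemma~\ref{l:doubling}~(c) and from Lemma~\ref{l:cusp}~(b) applied to $X'$.
\end{proof}

\section{Almost hyperbolic handles}\label{s:models}

This section takes place in the model cusp. For a function $u=u(y,z)$ with values in $[0,1]$, we define on $\{z<2\}$ the metric
\[
g_u=\frac{(1-uz^2/4)^2\,dx^2+(1+uz^2/4)^2\,dy^2+dz^2}{z^2}.
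\]
For $u=0$ this is the cusp metric. For $u=1$, the substitution $z=2e^{-r}$ gives
\[
g_1=dr^2+\sinh^2(r)\,dx^2+\cosh^2(r)\,dy^2 .
\]
This is the metric of $\HH^3$ in cylindrical coordinates about a geodesic. As $x$ has period $2\pi$, it extends smoothly over the axis $z=2$, where the meridians collapse.

We fix a smooth function $\varphi:\R\to[0,1]$ which vanishes near $(-\infty,1]$ and equals $1$ near $[2,\infty)$.

\begin{lemma}\label{l:interpolation}
Let $u=\varphi(z/\delta)$, or let $u=\varphi(z/\delta)\varphi(t-|y|)$ with $t>2$. As $\delta\to0$, uniformly in $t$, the metric $g_u$ has curvature $-1+O(\delta^2)$ on $\{z\le3\delta\}$, and the boundary $z=3\delta$ of this set has principal curvatures $1+O(\delta^2)$.
\end{lemma}

\begin{proof}
We have $g_u=g_0$ for $z\le\delta$. Dividing all three coordinates by $\delta$ preserves the expression for $g_0$ and turns $\delta\le z\le3\delta$ into $1\le z\le3$. In the new coordinates, the coefficients of $g_u-g_0$ and their first two derivatives are $O(\delta^2)$.
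\end{proof}

The first consequence is the well known pinched form of the $2\pi$-theorem.

\begin{lemma}\label{l:filling}
For $\eps>0$ there is $L$ with the following property. Given a toral cusp and a slope of length at least $L$ on its boundary, the cusp can be replaced by a solid torus with this slope as meridian, such that $|K+1|\le\eps$ and the metric is unchanged near the boundary.
\end{lemma}

\begin{proof}
Let the slope have length $2\pi/\delta$. Then the cusp is the quotient of $\{z\ge\delta\}\subseteq\Cc$ by a horizontal translation with non-zero $y$-component, and the slope is the meridian of $\Cc$. For $u=\varphi(z/\delta)$, this translation acts freely and isometrically on $(\{\delta\le z\le2\},g_u)$. The quotient is the required solid torus, by Lemma~\ref{l:interpolation} and since $g_u=g_1$ for $z\ge2\delta$.
\end{proof}

The second consequence provides the handle.

\begin{lemma}\label{l:handle}
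Let $0<\eps<1$. There are $\delta\in(0,1/10)$ and $R>0$ such that a $2$-handle can be attached to
\[
Z=\{|y|\le R+4,\ z\le3\delta\}\subseteq\Cc
\]
along the meridian $\{y=0,\ z=3\delta\}$, and the result can be given a metric, such that
\begin{itemize}
\item[(a)] $Z$ and $g_0$ are unchanged where $z\le\delta$ or $|y|\ge R+3$,
\item[(b)] $|K+1|\le\eps$,
\item[(c)] the surface which replaces the side $z=3\delta$ is smooth and has principal curvatures in $[1-\eps,1+\eps]$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $R=\log(2/(3\delta))$, so that $z=3\delta$ corresponds to $r=R$. Let
\[
u=\varphi(z/\delta)\,\varphi(R+4-|y|).
\]
On $\{|y|\le R+2,\ 2\delta\le z\le2\}$ we have $g_u=g_1$, and we regard this set as a subset of $\HH^3$. Let $T_\pm$ be the open $R$-neighbourhoods in $\HH^3$ of the rays $\{r=0,\ \pm y\ge R+1\}$. They have disjoint closures. We add to $Z$ the set
\[
\{r\le R,\ |y|\le R+1\}\setminus(T_+\cup T_-)
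\]
and use the metric $g_u$. The added set is a $2$-handle with core $\{r\le R,\ y=0\}$. Statement (a) is clear, and (b) holds for small $\delta$ by Lemma~\ref{l:interpolation}.

For $|y|\ge R+1$ the boundary is still $z=3\delta$, with principal curvatures $1+O(\delta^2)$. For $|y|\le R+1$ it consists of two hemispheres of radius $R$, with principal curvatures $\coth R=1+O(\delta^2)$. These parts meet tangentially. So the boundary is a surface of revolution whose profile is $C^1$ and piecewise smooth.

Near each of the two junctions we write the profile as a graph and mollify it locally. This changes the graph arbitrarily little in $C^1$, and keeps its second derivative arbitrarily close to the interval between the two one-sided values. The principal curvatures depend continuously on the $2$-jet of the graph and affinely on its second derivative. Hence (c) holds for small $\delta$.
\end{proof}

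Finally, we record the principal curvatures of the boundary of $\{z\le f(y)\}\subseteq\Cc$ for a positive function $f$. A Euclidean principal curvature $\kappa$ corresponds to the hyperbolic one $z\kappa+n_z$, where $n_z$ is the vertical component of the Euclidean unit normal. This gives the values
\begin{equation}\label{e:graph}
\frac{1}{(1+f'^2)^{1/2}}\qquad\text{and}\qquad\frac{1+\frac12(f^2)''}{(1+f'^2)^{3/2}} .
\end{equation}
In particular, the boundary is strictly concave if $(f^2)''>-2$.

\section{Proofs of the main results}\label{s:proofs}

We may assume $\eps<1$, and we fix $\delta$ and $R$ as in Lemma~\ref{l:handle}. For $H\ge8$, there are $y_1>R+4$ and a smooth even function $f_0:\R\to[3\delta,H]$ such that
\begin{equation}\label{e:profile}
f_0(y)=3\delta\quad\text{for }|y|\le R+4,\qquad f_0(y)=H\quad\text{for }|y|\ge y_1,
\end{equation}
and such that both values in \eqref{e:graph} lie in $[1-\eps,1+\eps]$. Indeed, it suffices to stretch a fixed transition from $3\delta$ to $H$ over a long interval. Note that $f_0$ and $y_1$ depend only on $\eps$ and $H$.

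We start with the case of spherical boundary, which is simpler.

\begin{proof}[Proof of Theorem~\ref{t:horo}]
Let $Y$ be obtained from $M$ by capping off its $k$ boundary spheres with balls. Take $H=8$ and $f_0$ as in \eqref{e:profile}. Proposition~\ref{p:pasting} in case (B) gives $X=Y\setminus(J\cup U)$ with $(y_1+1,\delta/2)$-windows. We modify $X$ in three steps.

\emph{Step 1: Truncation.} From each $E_i$ we remove the set $\{z>f_0(y)\}$. This set lies in the interior of $E_i$, together with its boundary. What remains of $X$ is the exterior of $J$ in $Y\setminus U$, and its boundary has principal curvatures in $[1-\eps,1+\eps]$.

\emph{Step 2: Filling.} We choose disjoint horoball neighbourhoods of the cusps of $U$ which avoid all $E_i$. For a component of $U$, let $\mu$ be the meridian and $\lambda$ the longitude given by its spanning disc. The length of the slope $\mu+j\lambda$ tends to infinity with $j$. So Lemma~\ref{l:filling} allows us to fill all these cusps along such slopes. Since $U$ is trivial, twisting along the spanning discs shows that these fillings of $Y\setminus U$ give $Y$ again. Hence we now have the exterior of some link with $k$ components in $Y$, and the meridians of the $E_i$ are meridians of this link.

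\emph{Step 3: Handles.} In each window we apply Lemma~\ref{l:handle}. This is possible since it changes nothing outside of $\{|y|\le R+3,\ z\ge\delta\}$. Attaching a $2$-handle along a meridian restores a tubular neighbourhood of a knot except for one open ball. Thus the result is $Y$ with $k$ open balls removed, which is $M$.

The bounds on $K$ and on the principal curvatures follow from Step 1 and Lemmas~\ref{l:filling} and~\ref{l:handle}.
\end{proof}

For general boundary we use arcs instead of circles. The additional task is to join the truncated cusps to the totally geodesic boundary in a concave way.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use case (A) with $Y=M$. Let $S$ be $\partial M$ without the marked points. Let $c$ be the constant of Lemma~\ref{l:collar} for $\chi(S)$ and put $\sigma=\sinh c<1$.

\smallskip
\emph{Choice of the constants.} Choose $s_0>8\sigma$ and a smooth function $p$ on $[0,\infty)$ such that
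\[
0\le p(s)\le2s/\sigma^2,\qquad p'\ge-1,
\]
with $p(s)=2s/\sigma^2$ for $s\le8\sigma$ and $p(s)=0$ for $s\ge s_0$. Put $F(s)=(\int_0^sp)^{1/2}$ and $H=F(s_0)\ge8$. Then $F$ is non-decreasing and
\begin{equation}\label{e:F}
F(s)\le s/\sigma,\qquad F(s)=s/\sigma\ \text{ for }s\le8\sigma,\qquad(F^2)''\ge-1 .
\end{equation}
Take $f_0$ and $y_1$ as in \eqref{e:profile} for this $H$, and let $a=y_1+H+s_0$. Only now do we apply Proposition~\ref{p:pasting}. It gives $X=M\setminus(J\cup U)$ with $(a,\delta/2)$-windows. Since $\partial X=S$, the constant $c$ is valid for $X$.

\smallskip
\emph{The set to be removed.} On the interval $[b_-,b_+]$ of a region $E_i$, define
\[
f(y)=\begin{cases}
F(y-b_-)&\text{for }y\le b_-+s_0,\\
f_0(y)&\text{for }b_-+s_0\le y\le b_+-s_0,\\
F(b_+-y)&\text{for }y\ge b_+-s_0 .
\end{cases}
\]
This function is smooth because $|b_\pm|>a$. It satisfies $f\le H$ and, by \eqref{e:F},
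\begin{equation}\label{e:below}
f(y)\le\min\{y-b_-,\ b_+-y\}/\sigma .
\end{equation}
Let $N$ be the open $c$-neighbourhood of $S$ in $X$. Let $O$ be the union of $N$ and of the subsets $\{z>f(y)\}$ of $E_1,\dots,E_k$.

\smallskip
\emph{We show that $X\setminus O$ has smooth, strictly concave boundary.} The distance $d$ from the plane $y=b_\pm$ is given by $\sinh d=|y-b_\pm|/z$. By Lemma~\ref{l:cusp}~(a), the $c$-neighbourhoods of all other boundary planes lie below the height $\pi e^c<7$. So \eqref{e:below} shows that $O$ coincides with $\{z>f(y)\}$ in the part $z\ge7$ of $E_i$.

Next, consider a point of $E_i$ with $|y|\le y_1$ and $\delta\le z\le H$. The ball of radius $\log2$ about it lies in the window, since on this ball the height is at least $\delta/2$ and $y$ varies by less than $H$ in either direction. As $c<\log 2$, such a point is not in the closure of $N$. Thus $O$ coincides with $\{z>f(y)\}$ near these points as well.

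At all remaining points of the graph of $f$ we have $z\le7$ and $|y|>y_1$, and hence $|y-b_+|\le7\sigma$ or $|y-b_-|\le7\sigma$. Near them, $\{z>f(y)\}$ is contained in $N$ by \eqref{e:F}. Consequently, near each point of its frontier, $O$ coincides either with $\{z>f(y)\}$ or with $N$.

In the first case, the boundary is smooth and strictly concave by \eqref{e:graph}, \eqref{e:F} and the choice of $f_0$. In the second case, a lift of the point has distance at most $c$ from only one boundary plane. Indeed, otherwise Lemma~\ref{l:collar} would place the point in some $E_i$ at a height $z\ge(b_+-b_-)/(2\sigma)>H$, that is, in the interior of $O$. So the boundary is locally equidistant from a plane, and both principal curvatures equal $\tanh c>0$.

\smallskip
\emph{Conclusion.} The set $O$ consists of a collar of $S$, fibred by normal geodesics, and of neighbourhoods of the cusps of $J$, fibred by vertical rays. Thus $O\cup J$ is an open regular neighbourhood of $\partial M\cup J$, and $X\setminus O$ is diffeomorphic to the exterior of $J$ in $M\setminus U$.

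We now carry out Steps 2 and 3 of the previous proof, choosing the horoball neighbourhoods disjoint from the closure of $N$. Step 3 takes place away from $N$, by what we have shown for $|y|\le y_1$. After Step 2 we have the exterior of $k$ properly embedded arcs in $M$. Step 3 attaches a $2$-handle along a meridian of each arc, which gives a manifold diffeomorphic to $M$. By Lemmas~\ref{l:filling} and~\ref{l:handle}, its metric satisfies $|K+1|\le\eps$ and its boundary is strictly concave.
\end{proof}

\end{document}
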